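\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\shuf}{\mathbin{\sqcup\!\sqcup}}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\stc}{sc}
\numberwithin{equation}{section}

\subjclass[2020]{68Q45, 68Q70, 11B30}
\keywords{group languages, permutation automata, commutative closure, state complexity, Davenport constant, iterated shuffle}

\begin{document}

\title{On the commutative closure of group languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be an alphabet with $k \ge 2$ letters. A group language over $\Sigma$ is a language accepted by a finite automaton in which every letter permutes the states. Its commutative closure, which consists of all rearrangements of its words, is again regular. The known bound for the state complexity of this closure is superpolynomial in the number $n$ of states of the given automaton. With methods from zero-sum theory, we prove the bound $O(n^{2k})$. We show that the exponent $2k$ is optimal for every $k$, and that the order of magnitude for two letters is exactly $n^4$. We also confirm Hoffmann's conjecture that the iterated shuffle of a group language is regular.
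\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $\Sigma$ be an alphabet with $k$ letters. The commutative closure $\perm(L)$ of a language $L \subset \Sigma^*$ is the set of all words whose letters can be reordered to give a word of $L$. This operation does not preserve regularity, as the language $(ab)^*$ shows. A permutation automaton is a deterministic finite automaton in which every letter acts bijectively on the states, and the languages accepted by such automata are called group languages. The state complexity of a regular language is the number of states of its minimal complete deterministic automaton.

Cano, Guaiana, and Pin \cite{CGP} showed, by a Ramsey-type argument, that the commutative closure of a group language is regular. So there is a least number $\mathsf f_k(n)$ such that $\perm(L)$ has state complexity at most $\mathsf f_k(n)$ whenever $L$ is accepted by a permutation automaton with at most $n$ states. The study of this function was begun by Hoffmann \cite{Ho23}. He constructed an automaton for $\perm(L)$ whose size is at most $n^k$ times the product of the orders of the $k$ permutations. By Landau's estimate for the maximal order of a permutation, this gives
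\begin{equation} \label{old}
\mathsf f_k(n) \le \exp \bigl( (k+o(1)) \sqrt{n \log n} \bigr)
\end{equation}
for fixed $k$. Whether this is sharp was left open. Hoffmann's bound is the one quoted in the recent work \cite{BLM} on automata for commutative closures, and we know of no improvement. In \cite{Ho21}, Hoffmann obtained bounds of the same shape for the commutative closures of shuffles and iterated shuffles of group languages. There he conjectured that the iterated shuffle of a group language is itself regular, and he raised the same question for all shuffle expressions over group languages.

In this paper, we show that $\mathsf f_k(n)$ grows only polynomially, and we determine the exponent. Theorem \ref{3.1} gives $\mathsf f_k(n) = O(n^{2k})$. It applies to every nondeterministic automaton that arises from a permutation automaton by adding transitions, and thus it also covers the operations studied in \cite{Ho21} (Corollary \ref{3.4}). The proof uses the Davenport constant to exchange all but $O(n)$ cycles of an accepting run for cycles of the individual permutations. Theorem \ref{4.1} shows that $\mathsf f_2(n)$ has order of magnitude $n^4$. Theorem \ref{5.1} shows that, for every $k \ge 2$, the upper bound is attained up to a power of $\log n$, whence $\mathsf f_k(n) = n^{2k+o(1)}$ (Corollary \ref{5.4}). We do not decide whether a logarithmic factor is really present for $k \ge 3$. In the short Section \ref{6}, we deduce Hoffmann's conjecture from a theorem of Ehrenfeucht, Haussler, and Rozenberg.

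\section{Background on automata and zero-sum sequences} \label{2}

We write $\N$ for the positive integers, $\N_0 = \N \cup \{0\}$, and $[x,y]$ for the set of integers between the real numbers $x$ and $y$, endpoints included. The standard basis of $\Z^k$ is $e_1, \ldots, e_k$. A vector $v \in \N_0^k$ has coordinates $v_1, \ldots, v_k$ and {\it length} $|v| = v_1 + \ldots + v_k$. All implied constants may depend on $k$.

\subsection{\bf Languages.}
Throughout, $\Sigma = \{a_1, \ldots, a_k\}$ and $\varepsilon$ is the empty word. The {\it Parikh map} $\psi \colon \Sigma^* \to \N_0^k$ sends a word to the vector whose $i$-th coordinate counts the occurrences of $a_i$. Thus $\perm(L) = \psi^{-1}(\psi(L))$. The {\it shuffle} $K \shuf L$ is the set of all interleavings of a word of $K$ with a word of $L$, and the {\it iterated shuffle} of $L$ is $L^{\shuf} = \{\varepsilon\} \cup L \cup (L \shuf L) \cup \ldots$ . The state complexity of a regular language $L$ is denoted by $\stc(L)$.

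For $P \subset \N_0^k$ and $v, v' \in \N_0^k$, we write $v \sim_P v'$ if
\[
v+u \in P \ \Longleftrightarrow \ v'+u \in P \qquad \text{for all } u \in \N_0^k \,.
\]
Let $P = \psi(L)$. By the Myhill--Nerode Theorem, $\perm(L)$ is regular if and only if $\sim_P$ has finitely many classes, and in that case
\begin{equation} \label{nerode}
\stc(\perm(L)) = | \N_0^k / {\sim_P} | \,.
\end{equation}

\subsection{\bf Automata.}
An {\it automaton} $\mathcal A = (Q,E,z_0,F)$ consists of a finite set $Q$ of states, a set $E \subset Q \times (\Sigma \cup \{\varepsilon\}) \times Q$ of labeled edges, one initial state $z_0$, and a set $F$ of final states. The language $L(\mathcal A)$ is the set of labels of directed walks from $z_0$ to $F$. We say that $\mathcal A$ {\it contains a permutation automaton} if there are permutations $\pi_1, \ldots, \pi_k$ of $Q$ with
\[
\{ (z, a_i, \pi_i(z)) \colon z \in Q, \ i \in [1,k] \} \subset E \,,
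\]
and that $\mathcal A$ is a {\it permutation automaton} if equality holds.

For a walk $W$, we write $\psi(W)$ for the Parikh vector of its label. A {\it cycle} is a nonempty closed walk with no repetition of states apart from its two ends, so it has at most $|Q|$ edges. Families of cycles are finite and may have repeated members. The following lemma is standard in the study of Parikh images (compare \cite{Pa66, KT}).

\begin{lemma} \label{2.1}
Let $\mathcal A$ be an automaton with $n$ states, and let $z$ and $z'$ be states.
\begin{enumerate}
\item The edges of a walk $W$ from $z$ to $z'$, counted with multiplicity, can be partitioned into a family of cycles and a walk from $z$ to $z'$ which has at most $n^2$ edges and visits the same states as $W$.

\item Let $W_0$ be a walk from $z$ to $z'$ and let $\mathcal C$ be a family of cycles such that the union of $W_0$ and the members of $\mathcal C$ is a connected graph. Then there is a walk from $z$ to $z'$ with Parikh vector $\psi(W_0) + \sum_{Z \in \mathcal C} \psi(Z)$.
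\end{enumerate}
\end{lemma}

\begin{proof}
1. Cut $W$ whenever it reaches a new state. This gives at most $n$ pieces, and every state of $W$ is an end of some piece. Remove cycles from each piece until it has no repeated state. The ends of the pieces do not change, and each piece keeps at most $n-1$ edges.

2. As long as some cycles are unused, connectedness ensures that one of them shares a state with the walk built so far. We insert it at that state.
\end{proof}

\subsection{\bf Zero-sum sequences.}
For a finite abelian group $G$, the {\it Davenport constant} $\mathsf D(G)$ is the least $\ell$ such that among any $\ell$ elements of $G$, not necessarily distinct, there is a nonempty subfamily with sum zero. We need the following results.

\begin{proposition} \label{2.2}
For every $r \in \N$, there is $\gamma_r \in \N$ such that $\mathsf D \bigl( (\Z/m\Z)^r \bigr) \le \gamma_r m$ for all $m \in \N$. One may take $\gamma_1 = 1$ and $\gamma_2 = 2$.
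\end{proposition}

\begin{proof}
Alon and Dubiner \cite{AD} proved that, for a suitable $\gamma_r$, any $\gamma_r m$ elements of $(\Z/m\Z)^r$ contain $m$ elements with sum zero. For $r = 1$ and $r=2$, the Davenport constant equals $m$ and $2m-1$, respectively (\cite{Ol69}).
\end{proof}

We fix such constants and set
\[
\kappa_k = 2 + \sum_{r=1}^{k} \binom{k-1}{r-1} \gamma_r \,, \quad \text{so that} \quad \kappa_2 = 5 \,.
\]

\section{On the periodicity of Parikh images} \label{3}

The orders of the permutations $\pi_i$ are responsible for the size of \eqref{old}. The main result of this section says that only the cycles through the initial state matter for the periods of the Parikh image, and that periodicity sets in beyond a quadratic threshold.

\begin{theorem} \label{3.1}
Let $\mathcal A = (Q,E,z_0,F)$ be an automaton with $n$ states which contains a permutation automaton with permutations $\pi_1, \ldots, \pi_k$. Let $P = \psi(L(\mathcal A))$, and let $\ell_i$ be the length of the cycle of $\pi_i$ through $z_0$.
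\begin{enumerate}
\item If $i \in [1,k]$ and $v \in \N_0^k$ with $v_i > \kappa_k n^2$, then $v \in P$ if and only if $v - \ell_i e_i \in P$.

\item The language $\perm(L(\mathcal A))$ is regular, and its state complexity is at most $(\kappa_k n^2+1)^k$. In particular, $\mathsf f_k(n) \le (\kappa_k n^2+1)^k$.
\end{enumerate}
\end{theorem}

We keep the notation of the theorem until its proof is complete. The edges $(z,a_i,\pi_i(z))$, for $z \in Q$, form disjoint cycles, which we call the {\it $i$-cycles}. A cycle is {\it basic} if it is an $i$-cycle for some $i \in [1,k]$. For a nonempty set $I \subset [1,k]$, an {\it $I$-orbit} is an orbit on $Q$ of the group generated by the $\pi_i$ with $i \in I$.

\begin{lemma} \label{3.2}
Let $I \subset [1,k]$ be nonempty, let $O$ be an $I$-orbit, and let $i \in I$.
\begin{enumerate}
\item $P + \ell_i e_i \subset P$.
\item The Parikh vectors of the $i$-cycles contained in $O$ have sum $|O| e_i$.
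\item The union of all $j$-cycles in $O$, for $j \in I$, is a connected graph with vertex set $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1., put the $i$-cycle through $z_0$ in front of an accepting walk. Item 2 holds because $\pi_i$ permutes $O$, and 3. holds because $O$ is an orbit.
\end{proof}

\begin{proposition} \label{3.3}
For every $v \in P$, there are a walk $W_0$ from $z_0$ to $F$, a family $\mathcal R$ of cycles, and a family $\mathcal B$ of basic cycles with the following properties.
\begin{enumerate}
\item[(a)] The union of $W_0$ and the members of $\mathcal R$ and $\mathcal B$ is connected.
\item[(b)] $v = \psi(W_0) + \sum_{Z \in \mathcal R} \psi(Z) + \sum_{Z \in \mathcal B} \psi(Z)$.
\item[(c)] Every coordinate of $\psi(W_0) + \sum_{Z \in \mathcal R} \psi(Z)$ is at most $(\kappa_k - 1) n^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{2.1}.1 to an accepting walk with Parikh vector $v$. We obtain a walk $W_0$ with at most $n^2$ edges and a family of cycles whose states all lie on $W_0$. Discard the cycles with Parikh vector zero. To every other cycle $Z$ we assign a {\it type} $(I,O)$, where $I = \{ i \in [1,k] \colon \psi(Z)_i > 0 \}$ and $O$ is any one $I$-orbit containing a state of $Z$.

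Fix a type $(I,O)$, and view the Parikh vectors of the cycles of this type as elements of $(\Z/|O|\Z)^{|I|}$. By Proposition \ref{2.2}, we can successively remove nonempty subfamilies with sum zero in this group until at most $\gamma_{|I|} |O|$ cycles are left. These remaining cycles go into $\mathcal R$. In $\N_0^k$, the sum of a removed subfamily has the form
\[
|O| \sum_{i \in I} h_i e_i \,,
\]
and every $h_i$ is a positive integer by the definition of $I$. In place of this subfamily, we put into $\mathcal B$, for each $i \in I$, exactly $h_i$ copies of every $i$-cycle in $O$. By Lemma \ref{3.2}.2, the total Parikh vector is unchanged. By Lemma \ref{3.2}.3, the new cycles form a connected graph on $O$, and $O$ contains a state of $W_0$.

After doing this for all types, we have (a) and (b). Let $i \in [1,k]$. Only types with $i \in I$ contribute to the $i$-th coordinate, every cycle has at most $n$ edges, and the $I$-orbits partition $Q$ for each $I$. Therefore
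\[
\sum_{Z \in \mathcal R} \psi(Z)_i \le n \sum_{I \ni i} \ \sum_{O} \gamma_{|I|} |O| = n^2 \sum_{I \ni i} \gamma_{|I|} = (\kappa_k - 2) n^2 \,.
\]
Since $\psi(W_0)_i \le n^2$, (c) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{3.1}]
1. One implication is Lemma \ref{3.2}.1. For the other, let $v \in P$ with $v_i > \kappa_k n^2$, and choose $W_0$, $\mathcal R$, and $\mathcal B$ as in Proposition \ref{3.3}. By (b) and (c), the $i$-cycles in $\mathcal B$ have total length greater than $n^2$. Set aside one copy of each $i$-cycle that occurs in $\mathcal B$. These copies are disjoint, so their total length is at most $n$. The other copies have total length greater than $n(n-1)$, whence there are at least $n \ge \ell_i$ of them.

Since $\mathsf D(\Z/\ell_i\Z) = \ell_i$, some of these other copies have total length $h \ell_i$ with $h \in \N$. Deleting them from $\mathcal B$ does not change the graph in (a). Thus Lemma \ref{2.1}.2 gives $v - h \ell_i e_i \in P$, and Lemma \ref{3.2}.1 gives $v - \ell_i e_i \in P$.

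2. If $v_i > \kappa_k n^2$, then 1. applies to $v+u$ for every $u \in \N_0^k$, and so $v \sim_P v - \ell_i e_i$. Hence every class of $\sim_P$ meets $[0, \kappa_k n^2]^k$, and the assertion follows from \eqref{nerode}.
\end{proof}

\begin{corollary} \label{3.4}
Let $L_1, \ldots, L_m \subset \Sigma^*$ be accepted by permutation automata with $n_1, \ldots, n_m$ states, and let $n = n_1 + \ldots + n_m$. Then
\[
\stc \bigl( \perm(L_1 \shuf \ldots \shuf L_m) \bigr) \le (\kappa_k n^2+1)^k \quad \text{and} \quad \stc \bigl( \perm(L_1^{\shuf}) \bigr) \le (\kappa_k n_1^2+1)^k + 1 \,.
\]
\end{corollary}

\begin{proof}
The shuffle has the same Parikh image as the concatenation $L_1 \cdots L_m$. The latter is accepted by the disjoint union of the $m$ automata, with $\varepsilon$-edges from the final states of each one to the initial state of the next. Similarly, $L_1^{\shuf}$ has the same Parikh image as $L_1^+ \cup \{\varepsilon\}$, and $L_1^+$ is accepted after adding $\varepsilon$-edges from the final states to the initial state. Theorem \ref{3.1} applies to both automata, and adjoining $\varepsilon$ to a regular language costs at most one state.
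\end{proof}

\section{On binary alphabets} \label{4}

In this section, $\Sigma = \{a,b\}$ with $a = a_1$ and $b = a_2$. We show that Theorem \ref{3.1} gives the correct order of magnitude.

\begin{theorem} \label{4.1}
For every integer $p \ge 6$, there is a language $L \subset \{a,b\}^*$, accepted by a permutation automaton with $2p+1$ states, such that
\[
\stc(\perm(L)) \ge \bigl( \lfloor p^2/4 \rfloor - p - 1 \bigr)^2 \,.
\]
\end{theorem}

Two cycles of consecutive lengths are the classical source of quadratic thresholds, going back to Wielandt's extremal primitive matrices \cite{Wi50}. We let the two letters run around such cycles in opposite directions.

Set $q = p+1$. The state set is the disjoint union of $B = \Z/p\Z$ and $C = \Z/q\Z$, with zero elements $0_B$ and $0_C$. The letter $a$ adds $1$. The letter $b$ first applies the transposition of $0_B$ and $0_C$, and then subtracts $1$. Both letters act as permutations. The state $0_C$ is the initial state and the only final state. Let $L$ be the accepted language and $P = \psi(L)$.

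Thus reading a letter consists of a possible {\it jump} between $0_B$ and $0_C$, followed by exactly one {\it move} by $\pm 1$ inside $B$ or inside $C$.

\begin{lemma} \label{4.2}~
\begin{enumerate}
\item For every $(x,y) \in P$, there are $\alpha, \beta \in \Z$ such that
\[
x-y = \alpha p + \beta q \,, \quad -y \le \beta q \le x \,, \quad y \ge -\alpha (p+1) \,, \quad \text{and} \quad y \ge -\beta (p+2) \,.
\]

\item For all $T \in \N$ and $S \in \N_0$, the vectors $\bigl( T+Sp, \, T(p+2) \bigr)$ and $\bigl( T+Sq, \, T(p+1) \bigr)$ lie in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Consider an accepting run with Parikh vector $(x,y)$. It enters and leaves $B$ and $C$ only at their zero elements. Hence its moves in $B$ form a closed walk in $\Z/p\Z$, with total displacement $\alpha p$ say, and its moves in $C$ form a closed walk in $\Z/q\Z$, with total displacement $\beta q$. This gives the first two assertions.

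The run has the same number of jumps in both directions, say $j$. A move from $0$ to $-1$ occurs precisely after a jump, so there are exactly $j$ such moves in $B$ and exactly $j$ in $C$. A closed walk in $\Z/p\Z$ with total displacement $\alpha p$ moves from $0$ to $-1$ at least $-\alpha$ times. Thus $j \ge -\alpha$, and likewise $j \ge -\beta$. The letter $b$ accounts for at least $\max \{j, -\alpha p\}$ moves in $B$ and at least $\max \{j, -\beta q\}$ moves in $C$. Therefore
\[
y \ge -\alpha p + j \ge -\alpha(p+1) \quad \text{and} \quad y \ge j - \beta q \ge -\beta (p+2) \,.
\]

2. Each of the words $b a^{1+Sp} b^q$, $\, bab^q$, $\, b^{p+1}a$, and $a^q$ leads from $0_C$ to $0_C$. Hence $b a^{1+Sp} b^q (bab^q)^{T-1}$ and $(b^{p+1}a)^T a^{Sq}$ lie in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{4.1}]
Set $N = \lfloor p^2/4 \rfloor - p - 2$. Let $v, v' \in [0,N]^2$ with $v \sim_P v'$, and write $v'-v = (\delta_1, \delta_2)$. By \eqref{nerode}, it suffices to show that $v = v'$.

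Since $q \equiv 1 \pmod p$, an integer has at most one representation $\alpha p + \beta q$ with $|\beta| < p/2$. If $w \in P \cap [0,p^2/4]^2$, then the integers of Lemma \ref{4.2}.1 satisfy $|\beta| < p/4$. So they are determined by $w$, and we denote them by $\alpha(w)$ and $\beta(w)$.

Call $u \in [0,p+2]^2$ {\it admissible} if $v+u \in P$, or equivalently, if $v'+u \in P$. For admissible $u$, both vectors lie in $[0,p^2/4]^2$, and the integers
\[
\alpha^* = \alpha(v'+u) - \alpha(v+u) \quad \text{and} \quad \beta^* = \beta(v'+u) - \beta(v+u)
\]
satisfy
\begin{equation} \label{diff}
\delta_1 - \delta_2 = \alpha^* p + \beta^* q \quad \text{and} \quad |\beta^*| < p/2 \,.
\end{equation}
Consequently, they do not depend on $u$.

Let $T \in \N$ be minimal with $T(p+2) \ge v_2$. Then $T(p+2) \le v_2 + p + 2 \le p^2/4$, whence $T < p/4$. Let $S \in \N_0$ be minimal with $T + Sp \ge v_1$. By Lemma \ref{4.2}.2, the vector $u = \bigl( T+Sp, T(p+2) \bigr) - v$ is admissible. The difference of the coordinates of $v+u$ equals $Sp - Tq$, so $\beta(v+u) = -T$. Now Lemma \ref{4.2}.1, applied to $v'+u$, yields
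\[
T(p+2) + \delta_2 \ge (T - \beta^*)(p+2) \,, \quad \text{that is,} \quad \delta_2 \ge -\beta^* (p+2) \,.
\]
Interchanging $v$ and $v'$ changes the signs of $\delta_2$ and $\beta^*$. Hence $\delta_2 = -\beta^*(p+2)$.

In the same way, we find an admissible $u$ with $v+u = \bigl( T+Sq, T(p+1) \bigr)$ for some $T \in \N$ and $S \in \N_0$. Here the difference of the coordinates equals $-Tp + Sq$, and $S < p/4$, so $\alpha(v+u) = -T$. Lemma \ref{4.2}.1 yields $\delta_2 \ge -\alpha^*(p+1)$, and by symmetry $\delta_2 = -\alpha^*(p+1)$.

Thus $(p+1)(p+2)$ divides $\delta_2$. Since $|\delta_2| \le N$, we infer that $\delta_2 = \alpha^* = \beta^* = 0$, and \eqref{diff} gives $\delta_1 = 0$.
\end{proof}

\section{On arbitrary alphabets} \label{5}

In this section, $k \ge 2$ is arbitrary. Our main result is the following lower bound.

\begin{theorem} \label{5.1}
For every $k \ge 2$, there is $c > 0$ such that, for all sufficiently large $n$,
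\[
\mathsf f_k(n) \ge c \left( \frac{n \log \log n}{(\log n)^2} \right)^{2k} .
\]
\end{theorem}

We again use cycles of lengths $p$ and $p+1$, but now all letters run in the same direction. The cycles of length $p$ carry counters modulo small primes. On a short word whose length is divisible by $p$, an accepting run can use only one of these counters. Reordering the letters then amounts to choosing a counter, much as a unary nondeterministic automaton chooses a cycle of prime length (\cite{Ch86}).

Let $p \ge 16$ and $J \ge 1$ be integers, set $q = p+1$ and $M = \lfloor p^2/(4k) \rfloor$, and suppose that $M \ge 2$. Let $r_0, \ldots, r_{J-1}$ be distinct primes such that
\begin{equation} \label{primes}
J \le r_j \le p/J \quad \text{for all } j \in [0,J-1] \,, \quad \text{and} \quad r_0 \cdot \ldots \cdot r_{J-1} \ge M^{k-1} \,.
\end{equation}
In particular, $J \le \sqrt p \le p/4$. We define the linear form
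\[
\lambda \colon \Z^k \to \Z \,, \quad \lambda(v) = \sum_{i=2}^k M^{i-2} v_i \,.
\]
The state set is the disjoint union of the {\it components}
\[
C = \Z/q\Z \,, \quad B_j = \Z/p\Z \times \Z/r_j\Z \,, \quad \text{and} \quad D_j = \Z/q\Z \,, \quad \text{where } j \in [0,J-1] \,.
\]
Let $c_j \in C$ be the class of $j$, and let $b_j \in B_j$ and $d_j \in D_j$ be the zero elements. We consider the following permutations of the states.
\begin{itemize}
\item For $i \in [1,k]$, the {\it move} $\tau_i$ adds $1$ on $C$ and on every $D_j$, and it adds $(1, \lambda(e_i))$ on every $B_j$.
\item The {\it jump} $\sigma$ maps $c_j \mapsto b_j \mapsto d_j \mapsto c_j$ for every $j \in [0,J-1]$, and it fixes all other states.
\end{itemize}
The letter $a_1$ acts as $\tau_1$. For $i \in [2,k]$, the letter $a_i$ acts as $\sigma$ followed by $\tau_i$. The initial state is $c_0$, and the final states are the states $(-j,0) \in B_j$ for $j \in [0,J-1]$. This is a permutation automaton with
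\begin{equation} \label{size}
(J+1)(p+1) + p(r_0 + \ldots + r_{J-1})
\end{equation}
states. Let $L$ be its language and $P = \psi(L)$.

\begin{lemma} \label{5.2}
Let $v \in \N_0^k$.
\begin{enumerate}
\item If $v \in P$, then $|v| = mp + tq$ with $m \in \N$ and $t \in \N_0$, where $t \ge 1$ or $r_j \mid \lambda(v)$ for some $j \in [0,J-1]$.

\item Let $m \in \N$ and $j \in [0,J-1]$. If $|v| = mp$, $\ j+m-1 \le v_1 < |v|$, and $r_j \mid \lambda(v)$, then $v \in P$.

\item Let $t \in \N$. If $|v| = tq$ and $v_1 \ge tJ$, then $v + P \subset P$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Consider a run with Parikh vector $v$ that ends in $(-j,0) \in B_j$. Every letter makes exactly one move inside one component, possibly after a jump. A component $B_h$ or $D_h$ is entered and left only at its zero element. If the run leaves $C$ at $c_h$, then it can return to $C$ only through $B_h$ and $D_h$, and thus only at $c_h$. Hence the moves made in any one component fit together to a walk in that component.

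The walk in $C$ leads from $c_0$ to $c_j$, so it has $j + t_0 q$ moves with $t_0 \in \N_0$. The walks in the components $D_h$ are closed, so together they have $t_1 q$ moves with $t_1 \in \N_0$. For $h \ne j$, the number of moves in $B_h$ is divisible by $p$. The number of moves in $B_j$ is positive and congruent to $-j$ modulo $p$. Adding up, we get $|v| = mp + tq$ with $m \in \N$ and $t = t_0 + t_1$.

Suppose that $t = 0$. Then the run enters no $D_h$, so it leaves $C$ exactly once, after $j$ moves. The first $j$ letters are read in the states $c_0, \ldots, c_{j-1}$ without a jump, and therefore they all equal $a_1$. All other letters make their moves in $B_j$. Since $\lambda(e_1) = 0$, the second coordinate of the last state is the class of $\lambda(v)$, whence $r_j \mid \lambda(v)$.

2. By assumption, there is a word with Parikh vector $v$ which has a letter other than $a_1$ in position $j+1$, and the letter $a_1$ in the positions $1, \ldots, j$ and $j+1+hp$ for $h \in [1,m-1]$. Its run reaches $c_j$ after $j$ letters and then jumps to $B_j$. While it stays in $B_j$, it can be in the state $b_j$ only just before a position $j+1+hp$ with $h \in \N$, and there no jump occurs. So it never leaves $B_j$, and it ends in $(mp-j, \lambda(v)) = (-j,0)$.

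3. Choose a word with Parikh vector $v$ having the letter $a_1$ in the positions $hq+1, \ldots, hq+J$ for all $h \in [0,t-1]$. Its run never leaves $C$ and returns to $c_0$. Any word of $L$ may be appended.
\end{proof}

\begin{proposition} \label{5.3}
We have $\stc(\perm(L)) \ge M^k$.
\end{proposition}

\begin{proof}
Let $v, v' \in [0,M-1]^k$ be distinct. By \eqref{nerode}, it suffices to show that $v \not\sim_P v'$. Note that $|v|, |v'| < p^2/4$.

For $y \in [1,p]$, set $u_y = x e_1 + y e_2$, where $x \in [p,2p-1]$ is chosen such that $p$ divides $|v+u_y|$. Both $v+u_y$ and $v'+u_y$ have length less than $p^2/4 + 3p \le p^2/2$. If $|v+u_y| = mp$, then $J + m \le p \le x$. So Lemma \ref{5.2}.2 shows that
\begin{equation} \label{yes}
v + u_y \in P \quad \text{whenever } r_j \mid \lambda(v) + y \text{ for some } j \in [0,J-1] \,.
\end{equation}
If $v'+u_y \in P$, then the integer $t$ given by Lemma \ref{5.2}.1 for this vector satisfies
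\begin{equation} \label{no}
0 \le t < p/2 \quad \text{and} \quad t \equiv |v'| - |v| \pmod p \,.
\end{equation}
There are three cases.

\medskip
\noindent
CASE 1. \, $|v'| \not\equiv |v| \pmod p$.

By symmetry, we may suppose that $|v'| - |v|$ is congruent modulo $p$ to an element of $[p/2, p-1]$. Choose $y \in [1,r_0]$ with $r_0 \mid \lambda(v) + y$. Then $v+u_y \in P$ by \eqref{yes}, and $v'+u_y \notin P$ by \eqref{no}.

\medskip
\noindent
CASE 2. \, $|v'| \equiv |v| \pmod p$ and $\lambda(v') \ne \lambda(v)$.

Both $\lambda(v)$ and $\lambda(v')$ lie in $[0,M^{k-1}-1]$. By \eqref{primes}, there is $j$ with $\lambda(v') \not\equiv \lambda(v) \pmod{r_j}$. The set
\[
Y = \{ y \in [1, J r_j] \colon r_j \mid \lambda(v) + y \} \subset [1,p]
\]
is an arithmetic progression with $J$ terms and difference $r_j$. For $h \ne j$, its terms are pairwise incongruent modulo $r_h$, because $r_h \ge J$. Thus each of the $J-1$ primes $r_h \ne r_j$ divides $\lambda(v') + y$ for at most one $y \in Y$, and $r_j$ does so for none. Hence there is $y \in Y$ such that $\lambda(v'+u_y) = \lambda(v') + y$ is divisible by none of $r_0, \ldots, r_{J-1}$.

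We have $v+u_y \in P$ by \eqref{yes}. If $v'+u_y$ were in $P$, then \eqref{no} would force $t=0$, contrary to Lemma \ref{5.2}.1 and the choice of $y$.

\medskip
\noindent
CASE 3. \, $|v'| \equiv |v| \pmod p$ and $\lambda(v') = \lambda(v)$.

By the uniqueness of expansions in base $M$, the two vectors differ only in the first coordinate. By symmetry, we may suppose that $v' = v + hpe_1$ with $h \in \N$. Lemma \ref{5.2}.2, with $j=0$ and $m=1$, shows that $w = (p-r_0)e_1 + r_0 e_2 \in P$. Set $x = (p-1)q - |v'|$ and $u = xe_1 + w$. Since
\[
x > \tfrac34 p^2 - 1 \ge (p-1)J \,,
\]
Lemma \ref{5.2}.3, applied to $v' + xe_1$, gives $v'+u \in P$.

Assume to the contrary that $v+u \in P$. By Lemma \ref{5.2}.1,
\[
(p-1)q + (1-h)p = |v+u| = mp + tq \quad \text{with } m \in \N \text{ and } t \in \N_0 \,.
\]
Reducing modulo $p$, we see that $t \ge p-1$. Hence $m \le 1-h \le 0$, a contradiction.
\end{proof}

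\begin{proof}[Proof of Theorem \ref{5.1}]
Let $n$ be large, let $J = \lceil 4k \log n / \log \log n \rceil$, and let $r_0, \ldots, r_{J-1}$ be the $J$ smallest primes that are at least $J$. They are among the first $2J$ primes, so Chebyshev's estimate gives $r_j = O(J \log J) = O(\log n)$. Hence
\[
R = r_0 + \ldots + r_{J-1} = O \bigl( (\log n)^2 / \log \log n \bigr) \,.
\]
Set $p = \lfloor n/(3R) \rfloor$. For large $n$, we have $p \ge 16$, $M \ge 2$, and $J r_j \le p$ for all $j$. Moreover, $\log J \ge \frac12 \log \log n$, whence
\[
r_0 \cdot \ldots \cdot r_{J-1} \ge J^J \ge n^{2k} \ge M^{k-1} \,.
\]
Thus \eqref{primes} holds. Since $R \ge 2J$, the number \eqref{size} of states is at most $4Jp + pR \le 3pR \le n$. Proposition \ref{5.3} now gives $\mathsf f_k(n) \ge \lfloor p^2/(4k) \rfloor^k$, and the assertion follows from the bound for $R$.
\end{proof}

\begin{corollary} \label{5.4}
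For every $k \ge 2$, we have
\[
\lim_{n \to \infty} \frac{\log \mathsf f_k(n)}{\log n} = 2k \,.
\]
Moreover, $\bigl( \frac{1}{256} + o(1) \bigr) n^4 \le \mathsf f_2(n) \le (5n^2+1)^2$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{3.1} with Theorem \ref{5.1}, and with Theorem \ref{4.1} for $p = \lfloor (n-1)/2 \rfloor$.
\end{proof}

\section{On the iterated shuffle} \label{6}

Corollary \ref{3.4} deals with the commutative closure of $L^{\shuf}$. Hoffmann \cite[Conclusion]{Ho21} conjectured that $L^{\shuf}$ itself is regular for every group language $L$. The next theorem confirms this, and it answers his question on shuffle expressions for group languages over a common alphabet.

\begin{theorem} \label{6.1}
Let $L$ be obtained from group languages over $\Sigma$ by finitely many applications of union, concatenation, Kleene star, shuffle, and iterated shuffle. Then $L$ is regular.
\end{theorem}

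Let $X$ be a finite set of nonempty words. It is {\it unavoidable} if every sufficiently long word has a factor in $X$. A language $K$ is {\it $X$-closed} if $uv \in K$ and $x \in X$ imply $uxv \in K$. All the work is done by the following result of Ehrenfeucht, Haussler, and Rozenberg \cite{EHR}. It combines their theorem that the insertion of words from a finite unavoidable set generates a well-quasi-order with their generalization of the Myhill--Nerode Theorem. Insertion arguments of this kind were applied to group languages in \cite{CGP}.

\begin{proposition} \label{6.2}
If $X$ is finite and unavoidable, then every $X$-closed language is regular.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{6.1}]
Only finitely many group languages occur in the construction of $L$. Choose permutation automata for them, and let $G$ be the group generated by the actions of the letters on the disjoint union of their state sets. Let $X$ be the set of nonempty words of length at most $|G|$ that act as the identity. A word of length $|G|$ has two distinct prefixes with the same action, so $X$ is unavoidable.

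Call a language $K$ {\it stable} if $K \setminus \{\varepsilon\}$ is $X$-closed. The given group languages are stable, and so are unions of stable languages. Suppose that $K$ arises from stable languages by one of the other four operations, and let $x \in X$ and $uv \in K \setminus \{\varepsilon\}$. Then $uv$ is a concatenation or an interleaving of words $w_1, \ldots, w_m$ taken from these stable languages. Choose an occurrence of a letter next to the cut between $u$ and $v$. It belongs to some $w_i$, which is therefore nonempty. Insert $x$ into $w_i$ next to this occurrence, on the side of the cut. The new word lies in the same language as $w_i$, and using it in place of $w_i$ shows that $uxv \in K$.

By induction, $L$ is stable. Hence $L \setminus \{\varepsilon\}$ is regular by Proposition \ref{6.2}, and so is $L$.
\end{proof}

\end{document}
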